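\documentclass{article}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{propos}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\Large\bf The Hess\,--\,Appelrot system:\\
the diagram of limit cycles and the range of frequencies\\}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
\begin{small}
\textbf{Abstract.} We determine the dynamics on all invariant tori with
nonzero area constant in the Hess case of the Euler\,--\,Poisson equations
and of the Suslov problem. The rotation number has exactly one plateau,
which lies at zero and is cut off by a single analytic curve. Elsewhere it
strictly decreases with the energy. The precession angle and the trace of
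the monodromy map the set of tori with positive area constant
diffeomorphically onto a domain with elementary boundaries. This gives
sharp criteria for limit cycles and a classification of the periodic
motions in fixed space. An invariant measure with singular density is also
constructed.
\end{small}
\end{quote}

\section{Introduction}

On the invariant manifold found by Hess~\cite{Hess}, the center of mass of
a heavy rigid body moves as a spherical pendulum~\cite{Zh}, while the
proper rotation obeys a Riccati equation with periodic
coefficients~\cite{Nek}. Bizyaev, Borisov and Mamaev~\cite{BBM16} showed
that the same system describes the case of the nonholonomic Suslov problem
in which there is an area integral. After scaling, the system depends on one
parameter $a$, which measures the asymmetry of the body. Its invariant tori
are labelled by the energy $h$ and the area constant $f$, and some of them
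carry limit cycles. In~\cite{BBM16} it is asked whether the rotation number
on these tori forms a Cantor ladder and whether its rational values are
accompanied by limit cycles.

The strongest answer so far rests on the fact that the Poincar\'e map of a
Riccati equation is projective. Consequently, each torus is hyperbolic,
parabolic or elliptic~\cite{LZ,Bel}, and the rotation number can lock only
at integers~\cite{BBM17}. This argument applies to any periodic Riccati
equation. It does not show which integers occur, how many locking regions
there are, or where they lie. These questions cannot be settled by
quadratures either, since for $af\ne0$ the associated linear equation has
no Liouvillian solutions~\cite{BK}.

Here we answer them for all $a$, $h$ and $f\neq0$. Let $D$ be half the trace
of the monodromy matrix, and let $2\pi\sigma$ be the precession angle over
one period of nutation. Our main result, Theorem~\ref{th1}, says that $D$
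strictly increases with $h$ and with $a>0$, and that for $f>0$ the map
$(h,f)\mapsto(\sigma,D)$ is a diffeomorphism onto the domain
$$
\frac12<\sigma<1,\qquad
\cos\Big(\pi\sqrt{\tfrac13\big(1+a^2-(1+4a^2)\sigma^2\big)}\Big)<D<-\cosh\pi a\,\cos\pi\sigma .
$$

It follows that the rotation number is always less than $1/2$ and that limit
cycles occur only when it is zero. They are present on every torus with
$f\geqslant a^{-1/2}(1+a^2)^{-3/4}$. For smaller $f>0$ they appear at
exactly one value of the energy and persist at all higher values
(Theorem~\ref{th2}). We also find the part of the phase space that carries
a smooth invariant measure (Proposition~\ref{pr:measure}) and all frequency
ratios of the conditionally periodic motions in fixed space
(Theorem~\ref{th3}).

The key step is to express both derivatives of $D$ with respect to the first
integrals through one function of the height of the center of mass. This
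function is not known explicitly, but it turns out to be increasing and
concave, and that is enough to fix the signs. The Appendix contains the
passage to the Euler\,--\,Poisson equations and further comments on earlier
work.

\section{The Hess case in the Suslov problem}

\subsection{Equations of motion}

In the notation of~\cite{BBM16}, a heavy body with the constraint
$\omega_3=0$ is governed by the equations
$$
\begin{gathered}
I_{11}\dot\omega_1=-\omega_2(I_{13}\omega_1+I_{23}\omega_2)+b_3\gamma_2-b_2\gamma_3,\\
I_{22}\dot\omega_2=\omega_1(I_{13}\omega_1+I_{23}\omega_2)+b_1\gamma_3-b_3\gamma_1,
\qquad \dot{\boldsymbol\gamma}=\boldsymbol\gamma\times\boldsymbol\omega .
\end{gathered}
$$
The Hess case is defined by $\boldsymbol b\ne0$ and
$$
I_{13}=0,\quad I_{11}I_{22}=I_{22}^2+I_{23}^2,\quad b_1=0,\quad I_{22}b_2+I_{23}b_3=0 .
$$
Following~\cite{BBM16}, put $a=I_{23}/I_{22}$,
$\beta=-b_3/\sqrt{I_{22}^2+I_{23}^2}$ and rotate the moving axes:
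$$
w_1=\omega_1,\quad w_2=\frac{\omega_2}{\sqrt{1+a^2}},\quad
\boldsymbol n=\Big(\gamma_1,\ \frac{\gamma_2+a\gamma_3}{\sqrt{1+a^2}},\
\frac{\gamma_3-a\gamma_2}{\sqrt{1+a^2}}\Big).
$$
This gives a system on $\mathbb R^2\times S^2$,
\begin{equation}\label{sys}
\begin{gathered}
\dot w_1=-aw_2^2-\beta n_2,\qquad \dot w_2=aw_1w_2+\beta n_1,\\
\dot{\boldsymbol n}=\boldsymbol n\times(w_1,w_2,-aw_2).
\end{gathered}
\end{equation}
By scaling $t$ and $\boldsymbol w$, and reversing $\boldsymbol n$ if
necessary, we make $\beta=1$. The energy and area integrals are then
$$
\tfrac12(w_1^2+w_2^2)-n_3=h,\qquad w_1n_1+w_2n_2=f .
$$
Changing the signs of $w_1,w_2,n_1,n_2$ replaces $a$ by $-a$, and changing
the signs of $w_1,w_2,t$ replaces $f$ by $-f$. The case $f=0$ is
Zhukovskii's loxodromic pendulum, which is integrable by
quadratures~\cite{Zh,BBM16}. We therefore assume throughout that
$$
a\geqslant0,\qquad f>0 .
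$$

Set $z=n_3$, $w_1=K\sin\theta$, $w_2=-K\cos\theta$, and let $\psi$ be the
precession angle of the third axis. Then
\begin{equation}\label{red}
\dot z^2=P(z),\qquad \dot\theta=k-aK\cos\theta,\qquad \dot\psi=\frac f{1-z^2},
\end{equation}
where
\begin{equation}\label{PK}
K=\sqrt{2(h+z)},\quad k=\frac f{K^2},\quad P=K^2(1-z^2)-f^2,\quad
\ddot z=1-z^2-zK^2 .
\end{equation}

For a given $f$, the least possible energy $h_0(f)$ is the minimum of the
strictly convex function $f^2/(2(1-z^2))-z$ on $(-1,1)$. It is attained at
the point $z=c$ for which
\begin{equation}\label{bif}
f=\frac{1-c^2}{\sqrt c},\qquad h_0=\frac{1-3c^2}{2c},\qquad 0<c<1 .
\end{equation}
In the region
$$
\mathcal R=\{(h,f)\mid f>0,\ h>h_0(f)\}
$$
we have
$$
P=2(z-z_3)Q,\qquad Q=(z-z_1)(z_2-z),\qquad z_3<-1<z_1<c<z_2<1 .
$$
The equality $P(z_1)=0$ gives $h+z_1>0$. Since $P(-h)<0$, it follows that
$z_3<-h$. The sum of the roots is $-h$, so
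\begin{equation}\label{roots}
z_1+z_2=-h-z_3>0,\qquad z_2>|z_1| .
\end{equation}

We measure time from a moment at which $z=z_1$, and write $T$ for the time
needed to reach $z_2$. The function $z(t)$ is even and $2T$-periodic. The
level set of the integrals is a torus $\mathcal M^2_{h,f}$ with coordinates
$t\bmod 2T$ and $\theta\bmod 2\pi$. Its rotation number $\rho$ and the
precession number $\sigma$ are
$$
\rho=\lim_{N\to\infty}\frac{\theta(2NT)}{2\pi N},\qquad
\sigma=\frac1\pi\int_{z_1}^{z_2}\frac{f\,dz}{(1-z^2)\sqrt P}.
$$
Thus $\pi\sigma$ is the apsidal angle of the spherical pendulum. It is a
complete elliptic integral and does not depend on $a$.

\subsection{The monodromy matrix}

The equation for $\theta$ describes twice the polar angle of a solution of
the linear system
\begin{equation}\label{lin}
\dot{\boldsymbol\xi}={\bf A}\boldsymbol\xi,\quad
{\bf A}=\frac k2{\bf J}-\frac{aK}2{\bf B},\quad
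{\bf J}=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad
{\bf B}=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\end{equation}
We write the matrix that takes $\boldsymbol\xi(t)$ to
$\boldsymbol\xi(t+2T)$ as
$$
{\bf M}(t)=\begin{pmatrix}D+v&-x-y\\ x-y&D-v\end{pmatrix},\qquad \det{\bf M}=1 .
$$
It is $2T$-periodic and satisfies $\dot{\bf M}=[{\bf A},{\bf M}]$. Hence
$D=D(a,h,f)$ does not depend on $t$, and
\begin{equation}\label{xyv}
\dot x=-aKv,\qquad \dot y=-kv,\qquad \dot v=ky-aKx .
\end{equation}
Let ${\bf S}=\diag(1,-1)$. Since ${\bf A}$ is even in $t$ and
${\bf SAS}=-{\bf A}$, we have ${\bf M}(-t)={\bf S}{\bf M}(t)^{-1}{\bf S}$.
So $x$ and $y$ are even, $v$ is odd, and
\begin{equation}\label{bc}
v(0)=v(T)=0 .
\end{equation}

Define
$$
D_-(\sigma)=\cos\Big(\pi\sqrt{\tfrac13\big(1+a^2-(1+4a^2)\sigma^2\big)}\Big),\qquad
D_+(\sigma)=-\cosh\pi a\,\cos\pi\sigma .
$$
When the radicand is negative, the first cosine becomes a hyperbolic cosine.

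\begin{theorem}\label{th1}
Let $a\geqslant0$.

1) Everywhere in $\mathcal R$ we have $\partial D/\partial h>0$ and
$\partial\sigma/\partial h>0$. If $a>0$, then also
$\partial D/\partial a>0$.

2) The map $(h,f)\mapsto(\sigma,D)$ is a real analytic diffeomorphism of
$\mathcal R$ onto
$$
\mathcal L_a=\big\{(\sigma,D)\mid \tfrac12<\sigma<1,\ D_-(\sigma)<D<D_+(\sigma)\big\}.
$$
\end{theorem}

The proof occupies the next section.

\section{Dependence of the monodromy on the first integrals}

\subsection{Estimates for the spherical pendulum}

Put $\alpha=\int_0^Tk\,dt$. Geometrically, this is the total geodesic
curvature of the path of the center of mass between two consecutive apses.

\begin{propos}\label{pr:pend}
The following relations hold in $\mathcal R$:
\begin{gather}
\int_0^Tk\sqrt{z-z_3}\,dt=\frac\pi2\sqrt{z_1+z_2},\qquad
0<\alpha\leqslant\frac\pi2\sqrt{\frac{z_1+z_2}{z_1-z_3}}<\frac\pi2,\label{e1}\\
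0<\pi\sigma+\alpha-\pi\leqslant\frac{fT}2,\qquad fT\leqslant\pi\sqrt{2(1+z_1)},\label{e2}\\
\pi\sigma-\alpha=\int_0^T\frac{f\,dt}{1+z}\leqslant\frac{\pi f}{\sqrt2\,(1+z_1)^{3/2}} .\label{e3}
\end{gather}
\end{propos}

\begin{proof}
For $e\in\{1,-1,-h\}$ we have $P(e)=-f^2$, that is,
\begin{equation}\label{fe}
f^2=2|e-z_1|\,|e-z_2|\,(e-z_3).
\end{equation}
The elementary formula
$\int_{z_1}^{z_2}|z-e|^{-1}Q^{-1/2}dz=\pi\big(|e-z_1||e-z_2|\big)^{-1/2}$
therefore yields
\begin{equation}\label{ie}
\int_0^T\frac{f\sqrt{z-z_3}}{|z-e|}\,dt=\pi\sqrt{e-z_3}.
\end{equation}
Taking $e=-h$ and using $z-z_3\geqslant z_1-z_3>-h-z_3=z_1+z_2$, we
obtain~\eqref{e1}.

By~\eqref{PK}, the derivative of $\arctan(\dot z/f)$ equals
$k-fz/(1-z^2)$. Since $\dot z(0)=\dot z(T)=0$, we get
$\alpha=\int_0^Tfz\,dt/(1-z^2)$, and so
$$
\pi\sigma\pm\alpha=\int_0^T\frac{f\,dt}{1\mp z}.
$$
Together with~\eqref{ie} for $e=1$, this gives
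$$
\pi\sigma+\alpha-\pi=\int_0^T\Big(1-\sqrt{\frac{z-z_3}{1-z_3}}\,\Big)\frac{f\,dt}{1-z}.
$$
The expression in parentheses is positive and does not exceed
$(1-z)/(1-z_3)<(1-z)/2$. This proves the first part of~\eqref{e2}.

Finally, $T\leqslant\pi/\sqrt{2(z_1-z_3)}$. Formula~\eqref{fe} with $e=-1$
gives $f^2\leqslant4(1+z_1)(z_1-z_3)$, which proves the second part
of~\eqref{e2}. The integral in~\eqref{e3} is at most $fT/(1+z_1)$, and
$z_1-z_3>1+z_1$. This proves~\eqref{e3}.
\end{proof}

\subsection{Signs of the entries of the monodromy matrix}

For the vector $\boldsymbol u_\theta=(\cos\frac\theta2,\sin\frac\theta2)$ put
\begin{equation}\label{g}
g(t,\theta)=\det\big(\boldsymbol u_\theta,{\bf M}(t)\boldsymbol u_\theta\big)=x-y\cos\theta-v\sin\theta .
\end{equation}

\begin{propos}\label{pr:sign}
On $[0,T]$ we have $x>0$, $y\geqslant0$ and $v\geqslant0$. If $a>0$, then
$y>0$.
\end{propos}

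\begin{proof}
Consider the solution of~\eqref{red} with $\theta(t_0)=-\pi/2$. It cannot
return to $-\pi/2$, because $\dot\theta=k>0$ there. As long as
$|\theta|\leqslant\pi/2$ we have $\dot\theta\leqslant k$, and the integral
of $k$ over a period is $2\alpha<\pi$. Hence
\begin{equation}\label{shift}
0<\theta(t_0+2T)-\theta(t_0)<\pi ,
\end{equation}
and $x+v=g(t_0,-\pi/2)>0$. The same argument in reverse time applies to the
solution with $\theta(t_0)=\pi/2$. It gives
$x-v=\det({\bf M}^{-1}\boldsymbol u_{\pi/2},\boldsymbol u_{\pi/2})>0$.
Thus $x>0$.

Now take $\tau=\int_0^tk\,dt\in[0,\alpha]$ as the independent variable and
put $r=K/k=K^3/f$. Then $r'\geqslant0$, since $z$ increases on $[0,T]$.
Equations~\eqref{xyv} become
$$
x'=-arv,\qquad y'=-v,\qquad v'=y-arx .
$$
By~\eqref{bc}, the function $y$ solves the problem $y''+y=arx$,
$y'(0)=y'(\alpha)=0$. Therefore
$$
y(\tau)=\frac a{\sin\alpha}\int_0^\alpha
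\cos\big(\min(\tau,\eta)\big)\cos\big(\alpha-\max(\tau,\eta)\big)\,r(\eta)x(\eta)\,d\eta .
$$
The kernel is positive because $\alpha<\pi/2$. This proves the claims
about~$y$.

The function $v$ satisfies $-v''-v+a^2r^2v=ar'x\geqslant0$. Suppose that
$v$ takes a negative value. By~\eqref{bc}, there is then an interval
$(\tau_1,\tau_2)$ on which $v<0$ and at whose ends $v=0$. Multiplying by $v$
and integrating, we find
$$
\int_{\tau_1}^{\tau_2}\big(v'^2-v^2+a^2r^2v^2\big)\,d\tau\leqslant0 .
$$
Since $\tau_2-\tau_1<\pi$, this contradicts Wirtinger's inequality.
\end{proof}

We now introduce the function
\begin{equation}\label{G}
G=zx-\frac aK\,(fy+\dot zv).
\end{equation}
It is analytic, even and $2T$-periodic in $t$. Hence it is a holomorphic
function of $z$ in a neighborhood of $[z_1,z_2]$, and the same is true
of~$x$.

\begin{propos}\label{pr:G}
We have $dG/dz=(1+a^2)x$. Moreover,
\begin{equation}\label{dec}
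G=p+qz+G_1(z),
\end{equation}
where $p\leqslant0$ and $q>0$ are constants, $G_1\geqslant0$ on
$[z_1,z_2]$, and $G_1(z_1)=G_1(z_2)=0$.
\end{propos}

\begin{proof}
Differentiate~\eqref{G} using~\eqref{xyv} and $\dot K=\dot z/K$. The terms
with $y$ cancel, and we are left with
$$
\dot G=(1+a^2)\dot zx+av\Big(-zK+\frac{\dot z^2+f^2}{K^3}-\frac{\ddot z}K\Big).
$$
The last term vanishes by~\eqref{PK}.

By Proposition~\ref{pr:sign} and~\eqref{xyv}, $x$ is positive and
nonincreasing on $[0,T]$. So $G$ is increasing and concave in $z$. Let
$p+qz$ be the linear function that agrees with $G$ at $z_1$ and $z_2$.
Concavity gives $G_1\geqslant0$ and $q\geqslant G'(z_2)\geqslant x(T)>0$.
From~\eqref{G} and $y\geqslant0$ we get $G(z_2)\leqslant z_2x(T)$. Since
$z_2>0$, it follows that $p=G(z_2)-qz_2\leqslant0$.
\end{proof}

\subsection{Derivatives with respect to the first integrals}

Fix a point of $\mathcal R$ and a small $\varepsilon>0$. The curve
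$C=\{z(t+i\varepsilon)\mid 0\leqslant t\leqslant2T\}$ goes once around
$[z_1,z_2]$, and $\dot z$ is a single-valued branch of $\sqrt P$ on it. For
$F$ holomorphic near $[z_1,z_2]$ put
$$
\av F=\frac12\oint_C\frac{F\,dz}{P^{3/2}}=\frac12\oint_C\frac FP\,dt .
$$

\begin{propos}\label{pr:der}
The functions $D$ and $\sigma$ are analytic, and
\begin{equation}\label{der}
\begin{gathered}
\frac{\partial D}{\partial h}=f\av G,\qquad
\frac{\partial D}{\partial f}=-\av{K^2G},\qquad
\frac{\partial D}{\partial a}=\int_0^TKy\,dt,\\
\pi\frac{\partial\sigma}{\partial h}=-f\av1,\qquad
\pi\frac{\partial\sigma}{\partial f}=\av{K^2}.
\end{gathered}
\end{equation}
\end{propos}

\begin{proof}
The coefficients of~\eqref{lin} are holomorphic in $z$ near $[z_1,z_2]$.
Hence, for all nearby values of the parameters, $2D$ is the trace of the
monodromy of $d\boldsymbol\xi/dz=P^{-1/2}{\bf A}\boldsymbol\xi$ along the
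fixed contour $C$. Likewise,
$2\pi\sigma=\oint_Cf(1-z^2)^{-1}P^{-1/2}dz$. This proves analyticity, and
differentiation under the integral sign gives the formulas for $\sigma$.

Let $\delta$ denote the derivative with respect to a parameter at fixed $z$.
Variation of constants gives
\begin{equation}\label{var}
\delta D=\frac12\oint_C\tr\Big({\bf M}\,\delta\frac{\bf A}{\sqrt P}\Big)dz
=\frac12\oint_C\Big(y\,\delta\frac{aK}{\sqrt P}-x\,\delta\frac k{\sqrt P}\Big)dz .
\end{equation}
The formula for $\partial D/\partial a$ follows at once. From~\eqref{PK} we
compute
$$
\begin{gathered}
\frac\partial{\partial h}\frac K{\sqrt P}=-\frac{f^2}{KP^{3/2}},\qquad
\frac\partial{\partial h}\frac k{\sqrt P}=-\frac{f(3P+f^2)}{K^4P^{3/2}},\\
\frac\partial{\partial f}\frac K{\sqrt P}=\frac{fK}{P^{3/2}},\qquad
\frac\partial{\partial f}\frac k{\sqrt P}=\frac{1-z^2}{P^{3/2}} .
\end{gathered}
$$
Substitution into~\eqref{var} yields
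$$
\begin{gathered}
\frac{\partial D}{\partial h}=\frac f2\oint_C\Big(\frac{(3P+f^2)x}{K^4P}-\frac{afy}{KP}\Big)dt,\\
\frac{\partial D}{\partial f}=-\frac12\oint_C\frac{(1-z^2)x-afKy}P\,dt .
\end{gathered}
$$
On the other hand, by~\eqref{PK} and~\eqref{xyv},
$$
\begin{gathered}
\frac d{dt}\frac x{K^2\dot z}=\frac{zx}P-\frac{av}{K\dot z}-\frac{(3P+f^2)x}{K^4P},\\
\frac d{dt}\frac x{\dot z}=\frac{zK^2x}P-\frac{aKv}{\dot z}-\frac{(1-z^2)x}P .
\end{gathered}
$$
The integrals of these derivatives along $C$ vanish. Adding them to the two
integrands above, we obtain $G/P$ and $K^2G/P$, respectively.
\end{proof}

\begin{propos}\label{pr:mon}
In $\mathcal R$ we have $\partial\sigma/\partial h>0$ and
$\partial D/\partial h>0$. Along each level curve of $\sigma$ we have
$dD/df<0$.
\end{propos}

\begin{proof}
Put $\zeta=z-z_3$, and let $\ell$ be the linear function that agrees with
$F\zeta^{-3/2}$ at $z_1$ and $z_2$. The function $\ell Q^{-3/2}$ is
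holomorphic outside $[z_1,z_2]$ and is $O(z^{-2})$ at infinity, so its
integral along $C$ is zero. After subtracting it we can shrink the contour
to the segment:
\begin{equation}\label{fp}
\av F=2^{-3/2}\int_{z_1}^{z_2}\frac{F\zeta^{-3/2}-\ell}{Q^{3/2}}\,dz .
\end{equation}
Thus $\av F$ is positive if $F\zeta^{-3/2}$ is strictly concave, and
negative if it is strictly convex. Also, $\av F\geqslant0$ if $F$ is
nonnegative on the segment and vanishes at both ends. We claim that
\begin{equation}\label{signs}
\av1<0,\qquad\av{\zeta^2}>0,\qquad\av z>0,\qquad\av{z-z_1}>0 .
\end{equation}
The first two inequalities hold because $\zeta^{-3/2}$ is convex and
$\zeta^{1/2}$ is concave. The third follows from
$$
(z\zeta^{-3/2})''=\tfrac34(z+4z_3)\zeta^{-7/2}<0 .
$$
For the fourth, the numerator in~\eqref{fp} is
$(z-z_1)\big(\zeta^{-3/2}-(z_2-z_3)^{-3/2}\big)$, which is positive inside
the segment.

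By~\eqref{der} and~\eqref{signs}, $\partial\sigma/\partial h>0$. The
decomposition~\eqref{dec} gives
$$
\av G=p\av1+q\av z+\av{G_1}>0,
$$
so $\partial D/\partial h>0$.

Put $z_*=\av z/\av1$. Then $\av{z-z_*}=0$, and by~\eqref{signs}
$$
z_*-z_1=\frac{\av{z-z_1}}{\av1}<0,\qquad
\av{z(z-z_*)}=\av{\zeta^2}-\frac{\av\zeta^2}{\av1}>0 .
$$
Along a level curve of $\sigma$ we have $dh/df=\av{K^2}/(f\av1)$. Since
$K^2=2(h+z)$, on this curve
$$
\begin{aligned}
\frac{dD}{df}&=\frac{\av{K^2}\av G}{\av1}-\av{K^2G}=-2\av{(z-z_*)G}\\
&=-2q\av{z(z-z_*)}-2\av{(z-z_*)G_1}<0 .
\end{aligned}
$$
In the last step we used that $(z-z_*)G_1$ is nonnegative and vanishes at
$z_1$ and $z_2$.
\end{proof}

\subsection{Limiting cases and the range of the monodromy}

It remains to find the values of $D$ at the two ends of a level curve
of~$\sigma$.

\medskip

{\bf 1. Case of a conical pendulum.} Let $(h,f)$ tend to a point of the
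curve~\eqref{bif}. Then $z_1,z_2\to c$ and $z_3\to-(1+c^2)/(2c)$. Therefore,
uniformly in~$t$,
$$
k\to\sqrt c,\qquad K^2\to\frac{1-c^2}c,\qquad T\to\pi\sqrt{\frac c{1+3c^2}} .
$$
For constant coefficients, $D=\cos\big(T\sqrt{k^2-a^2K^2}\big)$. Hence
\begin{equation}\label{con}
\sigma\to\sigma_0(f)=\frac1{\sqrt{1+3c^2}},\qquad
D\to\cos\Big(\pi\sqrt{\frac{(1+a^2)c^2-a^2}{1+3c^2}}\,\Big)=D_-(\sigma_0).
\end{equation}
As $f$ runs from $0$ to $\infty$, the parameter $c$ decreases from $1$ to
$0$, and $\sigma_0$ increases from $1/2$ to $1$.

\medskip

{\bf 2. Case $z_1\to-1$.} Here the center of mass passes close to its
highest position. Almost all the turning of its path takes place there, and
the rest of the path is close to a meridian.

\begin{propos}\label{pr:top}
Fix $a$. Along any sequence in $\mathcal R$ with $z_1\to-1$,
$$
\pi\sigma+\alpha\to\pi,\qquad D-\cos\alpha\,\cosh\pi a\to0 .
$$
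\end{propos}

\begin{proof}
The first limit follows from~\eqref{e2}. By~\eqref{roots}, $z_2\to1$. Put
$s(t)=\int_0^tK\,dt$. Since $P<K^2(1-z^2)$ and $z+h<z-z_3$, on $[0,T]$ we
have
$$
\frac{dz}{\sqrt{1-z^2}}\leqslant ds\leqslant\frac{dz}{\sqrt Q}.
$$
It follows that $s(T)\leqslant\pi$, that $s(T)\to\pi$, and that
$$
s\leqslant2\arcsin\sqrt{\frac{z-z_1}{z_2-z_1}}\leqslant\pi\sqrt{\frac{z-z_3}{z_2-z_1}} .
$$
Then~\eqref{e1} gives
$$
\int_0^Tsk\,dt\leqslant\frac{\pi^2}2\sqrt{\frac{z_1+z_2}{z_2-z_1}}\to0 .
$$

Write the fundamental matrix of~\eqref{lin}, normalized at $t=0$, as
$\boldsymbol\Phi=e^{-as{\bf B}/2}\,{\bf V}$. Then
$$
\dot{\bf V}=\frac k2\,e^{as{\bf B}/2}\,{\bf J}\,e^{-as{\bf B}/2}\,{\bf V}
=\frac k2\big({\bf J}+O(s)\big){\bf V},
$$
where the constant in $O(s)$ depends only on $a$. Since $\alpha<\pi/2$,
Gronwall's inequality gives ${\bf V}(T)-e^{\alpha{\bf J}/2}\to0$. Using
$\boldsymbol\Phi(-t)={\bf S}\boldsymbol\Phi(t){\bf S}$, we obtain
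$$
{\bf M}(0)={\bf S}\boldsymbol\Phi(T)^{-1}{\bf S}\boldsymbol\Phi(T)
=e^{\alpha{\bf J}/2}\,e^{-\pi a{\bf B}}\,e^{\alpha{\bf J}/2}+o(1).
$$
Half the trace of the last product is $\cos\alpha\cosh\pi a$.
\end{proof}

In particular, fix $f$ and let $h\to\infty$. Then $z_3\to-\infty$. Also
$z_1\to-1$, because $z_1<c$ and $1-z_1^2=f^2/(2(h+z_1))$. By~\eqref{e1},
$\alpha\to0$, so
\begin{equation}\label{inf}
\sigma\to1,\qquad D\to\cosh\pi a\qquad(h\to\infty).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th1}]
Part 1 follows from Propositions~\ref{pr:sign}, \ref{pr:der}
and~\ref{pr:mon}.

For fixed $f$, the function $\sigma$ has a positive derivative in $h$.
By~\eqref{con} and~\eqref{inf}, its range is $(\sigma_0(f),1)$. Hence
$(h,f)\mapsto(\sigma,f)$ is an analytic diffeomorphism of $\mathcal R$ onto
the set
$$
\tfrac12<\sigma<1,\qquad 0<f<f_\sigma,
$$
where $f_\sigma$ is defined by $\sigma_0(f_\sigma)=\sigma$.

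Fix $\bar\sigma\in(\frac12,1)$, and let $h=\bar h(f)$, $0<f<f_{\bar\sigma}$,
be the corresponding level curve. On it $dD/df<0$. For any
$h'>h_0(f_{\bar\sigma})$ we have $\sigma(h',f_{\bar\sigma})>\bar\sigma$. By
continuity, $h_0(f)<\bar h(f)<h'$ for $f$ close to $f_{\bar\sigma}$. Thus,
as $f\to f_{\bar\sigma}$, the level curve tends to a point of~\eqref{bif},
and $D\to D_-(\bar\sigma)$.

As $f\to0$, the left-hand side of~\eqref{e3} stays above
$\pi\bar\sigma-\pi/2>0$. This forces $z_1\to-1$. By
Proposition~\ref{pr:top}, $\alpha\to\pi-\pi\bar\sigma$ and
$D\to D_+(\bar\sigma)$.

So the map $(\sigma,f)\mapsto(\sigma,D)$ is a bijection onto $\mathcal L_a$
with nonzero Jacobian. This proves part 2.
\end{proof}

\section{Dynamics on the invariant tori}

From now on $a>0$.

\subsection{Limit cycles and the rotation number}

Put
$$
f_*=\frac1{a^{1/2}(1+a^2)^{3/4}},\quad
\sigma_-=\frac12+\frac1\pi\arcsin\frac1{\cosh\pi a},\quad
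\sigma_+=\sqrt{\frac{1+a^2}{1+4a^2}} .
$$

\begin{theorem}\label{th2}
There is an analytic function $h_*(f)>h_0(f)$, defined for $0<f<f_*$, which
divides the tori $\mathcal M^2_{h,f}$, $(h,f)\in\mathcal R$, into three
classes.

1) If $f<f_*$ and $h<h_*(f)$, the flow is analytically conjugate to a linear
flow, and there are no limit cycles. Here $0<\rho<\frac12$ and
$\partial\rho/\partial h<0$. As $h\to h_*$, the ratio $\rho/\sqrt{h_*-h}$
has a finite positive limit.

2) If $f<f_*$ and $h=h_*(f)$, then $\rho=0$ and there is exactly one cycle,
which is semistable.

3) On all other tori, including all tori with $f\geqslant f_*$, we have
$\rho=0$ and there are exactly two cycles. Their multipliers are
$e^{\pm2\lambda}$, where $0<\lambda<\pi a$. The exponent $\lambda$ strictly
increases with $h$ and tends to $\pi a$.

The threshold $h_*$ strictly decreases with $a$, and
$$
\lim_{f\to0}h_*=1,\qquad \lim_{f\to f_*}h_*=\frac{1-2a^2}{2a\sqrt{1+a^2}} .
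$$
All tori with $\sigma\leqslant\sigma_-$ belong to the first class, and all
tori with $\sigma\geqslant\sigma_+$ belong to the third. For each
$\sigma\in(\sigma_-,\sigma_+)$ all three classes occur, the second on
exactly one torus.
\end{theorem}

\begin{proof}
For $\sigma>\frac12$ the radicand in $D_-$ is less than $\frac14$. Hence
$D>D_->0$. By~\eqref{shift}, $0\leqslant\rho\leqslant1$ and ${\bf M}$ is not
a scalar matrix.

If $D<1$, Floquet's theorem reduces~\eqref{lin} to a uniform rotation by an
analytic periodic linear change of variables. This linearizes the flow on
the torus and gives $D=\cos\pi\rho$, so
\begin{equation}\label{rho}
\rho=\frac1\pi\arccos D\in\big(0,\tfrac12\big).
\end{equation}
If $D\geqslant1$, the eigenvalues of ${\bf M}$ are $e^{\pm\lambda}$ with
$\cosh\lambda=D$. They are positive, so $\rho$ is an even integer, and hence
$\rho=0$. The cycles correspond to the eigendirections. For $D=1$ there is
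one semistable cycle, and for $D>1$ there are two cycles with multipliers
$e^{\pm2\lambda}$.

For fixed $f$, the function $D$ increases with $h$ from the
value~\eqref{con} to $\cosh\pi a>1$. The value~\eqref{con} is less than $1$
exactly when $c>a/\sqrt{1+a^2}$, that is, when $f<f_*$. In this case the
equation $D=1$ has a unique root $h_*$, and otherwise $D>1$ for all $h$.
Since $\partial D/\partial h>0$ and $\partial D/\partial a>0$, the root is
analytic in $(a,f)$ and decreases with $a$. Together with~\eqref{rho}, this
proves 1)--3).

The numbers $\sigma_\pm$ satisfy $D_+(\sigma_-)=1$ and $D_-(\sigma_+)=1$,
and both functions $D_\pm$ increase on $(\frac12,1)$. So the statements
about $\sigma$ follow from part~2 of Theorem~\ref{th1}.

It remains to find the limits of $h_*$. For each $h'>h_0(f_*)$ we have
$D(h',f_*)>1$, and therefore $h_0(f)<h_*(f)<h'$ for $f$ close to $f_*$. Thus
$h_*\to h_0(f_*)$, which is the stated value. Now let $f\to0$ along the
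curve $h=h_*(f)$. On this curve $\sigma>\sigma_->\frac12$, so~\eqref{e3}
gives $z_1\to-1$. By Proposition~\ref{pr:top},
\begin{equation}\label{lim}
\cos\alpha\to\frac1{\cosh\pi a}<1,\qquad\sigma\to\sigma_- .
\end{equation}
But $\alpha\leqslant fT/(2(h+z_1))$, and $fT\to0$ by~\eqref{e2}. Hence
$h+z_1\to0$, that is, $h_*\to1$.
\end{proof}

Thus, the tori without limit cycles fill a bounded curvilinear triangle in
the half-plane $f>0$. Its sides are the segment $f=0$, $|h|\leqslant1$, an
arc of the curve~\eqref{bif}, and the graph of $h_*$. The answer to the
questions of~\cite{BBM16} is as follows:
\begin{itemize}
\item[{}] {\it the ladder has a single step, and a torus carries a limit
cycle if and only if its rotation number is zero.}
\end{itemize}

\begin{remark}\label{rem}
The energy cannot be replaced by the area constant in the monotonicity
statement. For $h\geqslant1$, the equality in~\eqref{e3} gives
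$\pi\sigma\geqslant3\alpha$, and then~\eqref{e2} gives $\sigma>\frac34$.
Suppose that $\pi^{-1}\ln(1+\sqrt2)<a<1/\sqrt8$. The first inequality means
that $\sigma_-<\frac34$, so by~\eqref{lim} we have $h_*(f)<1$ for small $f$.
The second means that the value~\eqref{con} is less than $1$ at $h_0=1$,
where $c=\frac13$. Since $h_*\to1$ as $f\to0$, on each energy level slightly
below $1$ limit cycles appear and then disappear again as $f$ grows.
\end{remark}

\subsection{A singular invariant measure}

In~\cite{BBM16} a measure with singular density is given for the Suslov
problem without gravity. The function~\eqref{g} provides such a measure in
the Hess case, where gravity is present. Let $\mathcal M_+$ be the union of
the tori $\mathcal M^2_{h,f}$ over $\mathcal R$, and let $dS$ be the area
element of the sphere $\boldsymbol n^2=1$.

\begin{propos}\label{pr:measure}
The function $g$ is analytic on $\mathcal M_+$, and the measure
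$$
\mu=|g|^{-1}dw_1\,dw_2\,dS
$$
is invariant. Its singular set is exactly the union of the limit cycles. In
particular, $\mu$ has a positive analytic density in the region $f<f_*$,
$h<h_*(f)$. Any invariant measure on $\mathcal M_+$ with locally integrable
density vanishes outside this region.
\end{propos}

\begin{proof}
The functions $x,y,v$ are analytic in $(h,f,t)$, and $(h,f,t,\theta)$ are
local analytic coordinates on $\mathcal M_+$. If $\boldsymbol\xi$
solves~\eqref{lin}, then so does ${\bf M}\boldsymbol\xi$. Their Wronskian
$|\boldsymbol\xi|^2g$ is therefore constant. Since
$\frac d{dt}\ln|\boldsymbol\xi|^2=-aK\sin\theta=-aw_1$, we obtain
$$
\dot g=aw_1g .
$$
The divergence of~\eqref{sys} is $aw_1$, so this is the Liouville equation
for the density $|g|^{-1}$. By~\eqref{g}, $g$ vanishes exactly on the
eigendirections of ${\bf M}$, that is, on the limit cycles.

On tori of the second and third classes, all recurrent points lie on the
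cycles, and the union of the cycles has zero volume. The union of the tori
over a compact subset of $\mathcal R$ is compact and invariant. The last
claim now follows from the Poincar\'e recurrence theorem.
\end{proof}

\subsection{Motion in fixed space}

When the angle $\psi$ is included, each torus $\mathcal M^2_{h,f}$ becomes a
three-dimensional torus in the full phase space.

\begin{theorem}\label{th3}
For $f<f_*$ and $h_0(f)<h<h_*(f)$, the motion of the body in fixed space is
conditionally periodic with frequencies $\frac\pi T(1,\rho,\sigma)$. The map
$(h,f)\mapsto(\rho,\sigma)$ is an analytic diffeomorphism of this region
onto the domain $\Delta_a$ defined by
$$
\begin{gathered}
0<\rho<\tfrac12<\sigma<1,\qquad 3\rho^2+(1+4a^2)\sigma^2<1+a^2,\\
\cos\pi\rho+\cosh\pi a\,\cos\pi\sigma<0 .
\end{gathered}
$$
The motions with $(h,f)\in\mathcal R$ that are periodic in fixed space are
precisely the following:
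\begin{itemize}
\item[{--}] for each rational point of $\Delta_a$, all motions on the unique
torus with these frequency ratios;
\item[{--}] the motions over the limit cycles of the tori with rational
$\sigma$.
\end{itemize}
\end{theorem}

\begin{proof}
The flow in $(t,\theta)$ was linearized in Theorem~\ref{th2}, and
$\psi-\pi\sigma t/T$ is a $2T$-periodic function of $t$. This gives the
frequencies. By Theorem~\ref{th1}, the region under consideration is
diffeomorphic to $\mathcal L_a\cap\{D<1\}$. The substitution $D=\cos\pi\rho$
turns the inequalities $D_-<D<D_+$ into those defining $\Delta_a$.

A linear flow has closed trajectories exactly when all its frequency ratios
are rational. On the remaining tori a periodic motion must project to a
limit cycle. Such a cycle has period $2T$, so the motion closes exactly when
$\sigma$ is rational.
\end{proof}

For example, $(\frac13,\frac23)$ lies in $\Delta_a$ if and only if
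$a^2<\frac27$. Hence a torus on which all motions close after three
nutations exists precisely for these bodies, and for $f>0$ it is unique.

\section*{Appendix.\\
The Euler\,--\,Poisson equations and earlier results}

Consider a heavy body with a fixed point that satisfies the Hess conditions.
Direct the third axis through the center of mass and the first along the
middle axis of inertia. In terms of the angular momentum $\boldsymbol L$,
the Hamiltonian and the equations of motion are
$$
\begin{gathered}
H=\tfrac12\big(a_{11}(L_1^2+L_2^2)+a_{33}L_3^2+2a_{23}L_2L_3\big)-\varkappa\gamma_3,\\
\dot{\boldsymbol L}=\boldsymbol L\times\frac{\partial H}{\partial\boldsymbol L}
+\boldsymbol\gamma\times\frac{\partial H}{\partial\boldsymbol\gamma},\qquad
\dot{\boldsymbol\gamma}=\boldsymbol\gamma\times\frac{\partial H}{\partial\boldsymbol L}.
\end{gathered}
$$
The manifold $L_3=0$ is invariant. On it the substitution
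$$
w_i=a_{11}L_i,\qquad \boldsymbol n=\boldsymbol\gamma,\qquad
a=-a_{23}/a_{11},\qquad \beta=\varkappa a_{11}
$$
gives~\eqref{sys}, and the angular velocity is $(w_1,w_2,-aw_2)$. This is
the isomorphism of~\cite{BBM16}. Hence all the results above hold for the
classical Hess top. In terms of the principal moments $I_1>I_2>I_3$, its
parameter is given by $a^2=(I_1-I_2)(I_2-I_3)/(I_1I_3)$, see~\cite{BK}.

\medskip

{\bf Historical comments.} The reduction to a linear equation is due to
Nekrasov~\cite{Nek}. Mlodzeevskii and Nekrasov~\cite{MN} showed that
asymptotic motions exist under special restrictions, and the phase
trajectories were later analyzed by A.\,M.~Kovalev. For these older works we
rely on the accounts in~\cite{BBM16,BK}. The division of the tori into three
types and the study of tori near the critical circles are found in the paper
of Lubowiecki and \.Zo\l\k{a}dek~\cite{LZ}. Belyaev~\cite{Bel} obtained a
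representation of the limiting periodic solutions and a condition for their
existence. The quantization of the rotation number was established for the
Hess case in~\cite{BBM17}, and earlier for the Josephson equation
in~\cite{BKT}. To our knowledge, the monotonicity of $D$, the uniqueness of
the locking region and the domains $\mathcal L_a$ and $\Delta_a$ have not
been established before.

The bounds $\frac12<\sigma<1$ are the classical inequalities of Puiseux and
Halphen, and we claim no novelty for statements about $\sigma$ alone.
Horozov~\cite{Hor} used contour integrals and their derivatives to prove
that the frequency map of the spherical pendulum is nondegenerate.
Proposition~\ref{pr:der} brings the trace $D$, which is not an Abelian
integral, to a similar form. The equation for $\theta$ has the form of the
bicycle equation on the sphere~\cite{HPZ}, with the path of the center of
mass as the front track and $a$ as the cotangent of the bicycle length. For
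closed strictly convex plane tracks, Bor, Hern\'andez-Lamoneda and
Tabachnikov~\cite{BHT} conjectured that the type of the monodromy changes
only once as the length varies. This is the analog of the monotonicity in
$a$. In the rest of Theorem~\ref{th1} it is the track itself that varies.

We do not have a closed formula for $h_*$. In view of Remark~\ref{rem}, the
following question about its shape remains.

\medskip

{\bf An open problem.} {\it Does every line $h={\rm const}$ meet the graph
of $h_*$ in at most two points?}

\end{document}
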